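\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\dist}{\mathfrak d}
\newcommand{\te}{\tilde e}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Nonlinear instability of periodic waves in the\\ viscoelastic Klein-Gordon equation}
\author{Claude}
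\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The viscoelastic Klein-Gordon equation on the line has time-periodic waves that are diffusively spectrally stable. We prove that they are nonlinearly unstable under localized perturbations, even up to phase modulation. For a class of convex potentials we also prove a dichotomy for localized perturbations of any size. Either the perturbation decays faster than every power of time, or a region of depleted energy invades the wave at linear speed. The depth and speed of the invasion do not tend to zero with the size of the perturbation. For a linearly stable wave, every sufficiently small nonzero multiple of any nonzero localized profile triggers the invasion.
\end{abstract}

\section{Introduction}

This paper concerns periodic waves of the viscoelastic Klein-Gordon equation
\begin{equation}\label{e:KG}
u_{tt}-u_{xx}-\alpha u_{xxt}+f(u)=0,\qquad u(x,t)\in\R,\ x\in\R,\ t\ge0,
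\end{equation}
with $\alpha>0$ and $f\in C^\infty(\R)$. The equation describes a Kelvin-Voigt medium with restoring force $f$. The damping acts only on spatial variations, so a uniform motion loses no energy.

Gar\'enaux and de Rijk~\cite{GdR} studied the rest state for $f(u)=u-N(u)$ with $N(0)=N'(0)=0$. They proved diffusive decay of small localized solutions under the condition
\begin{equation}\label{e:sign}
3N'''(0)+5N''(0)^2<0,
\end{equation}
and named the nonlinear stability of time- or space-periodic waves as the goal of their analysis. We show that this stability problem has a negative answer, and we describe what happens after the onset of instability.

The relevant waves are the nonconstant periodic solutions $u=p(t)$ of $\ddot p+f(p)=0$, which we call \emph{oscillations}. Put
\[
F(u)=\int_0^uf,\qquad \cH(u,v)=\tfrac12v^2+F(u),\qquad P=(p,\dot p),\qquad \Gamma=P(\R),\qquad E_0=\cH(P).
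\]
The orbits near $\Gamma$ are periodic, and their frequency $\omega$ is a smooth function of their energy. We call $p$ \emph{hardening} if $\omega'(E_0)>0$. Under~\eqref{e:sign} the small oscillations turn out to be hardening and diffusively spectrally stable.

In the established theory of dissipative systems, diffusive spectral stability of a periodic wave implies its nonlinear stability up to modulation of the phase. This was proved for the Swift-Hohenberg equation by Schneider~\cite{Sch}, for oscillations in reaction-diffusion systems by Gallay and Scheel~\cite{GS}, and for viscous conservation laws by Johnson, Noble, Rodrigues and Zumbrun~\cite{JNRZ}. The last work covers several critical modes with distinct group velocities, which is the spectral picture found here. For~\eqref{e:KG} the implication fails, because the energy is conserved to first order around the wave but dissipated at second order.

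The closest earlier work is by Baldwin, Bienias, Gorshkov, Gullans and Maghrebi~\cite{BBGGM}, on the Gross-Pitaevskii equation with viscous loss, which is the formal amplitude equation of~\eqref{e:KG}. They observed numerically that a nearly uniform condensate develops depleted regions which spread ballistically. They explained this by a formal reduction to $\theta_{tt}=\theta_{xx}+\theta_x^2$, for which small solutions can blow up~\cite{STT,GLM}. The heuristic mechanism behind our results is theirs. We know of no proof of the instability or of the spreading, for their equation or for~\eqref{e:KG}. Blow-up in the reduced equation does not give one, since the reduction breaks down before the blow-up time. Other results on~\eqref{e:KG} treat bounded domains~\cite{Webb} or linear $f$~\cite{DI,DPS}.

\subsection{Main results}

Linearizing~\eqref{e:KG} about $p$ and taking the Fourier transform gives
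\begin{equation}\label{e:lin}
\ddot y+\alpha k^2\dot y+\big(k^2+f'(p(t))\big)y=0,\qquad k\in\R.
\end{equation}
Let $S(t,\tau)$ be the evolution operator of the linearization on $H^2\times L^2$. We call $p$ \emph{linearly stable} if $\|S(t,\tau)\|\le C(1+t-\tau)$ for $t\ge\tau$. Linear growth must be allowed, because neighboring oscillations drift apart in phase. The first result is elementary and identifies the candidates for stability.

\begin{theorem}[Spectral stability]\label{t:spec}
\begin{enumerate}
\item[(i)] Every nonconstant periodic traveling wave $q(kx-\varpi t)$ of~\eqref{e:KG} is stationary or is an oscillation. The stationary ones, and the oscillations with $\omega'(E_0)<0$, are spectrally unstable.
\item[(ii)] Let $f(u)=u-N(u)$ with $N(0)=N'(0)=0$ and~\eqref{e:sign}. Then all oscillations close enough to $0$ are hardening and linearly stable. The Floquet exponents of~\eqref{e:lin} satisfy, for some $c,c_0>0$,
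\[
\operatorname{Re}\lambda_\pm(k)\le-c_0\min\{k^2,1\},\qquad \lambda_\pm(k)=\pm\ri ck-\tfrac\alpha2k^2+O(k^3)\quad\text{as }k\to0.
\]
\end{enumerate}
\end{theorem}

Write $U=(u,u_t)$ and $Y=(y,y_t)=U-P$. We take the initial perturbation $Y_0=(y_0,y_1)$ in the space $\X$ of pairs in $\bigcap_jH^j(\R,\R^2)$ with
\[
\|Y_0\|_\X^2=\int_\R\big(y_0^2+(y_0')^2+y_1^2\big)\cosh x\,dx<\infty .
\]
The energy density, the relative energy and the local distance to the wave are
\[
e=\cH(U)+\tfrac12u_x^2,\qquad \cE(t)=\int_\R(e-E_0)\,dx,\qquad
\dist(t)=\sup_{\xi\in\R}\,\inf_{Z\in\Gamma}\|U(t)-Z\|_{L^\infty(\xi-1,\xi+1)}.
\]
If $U(x,t)-P(t+\psi(x,t))$ and $\psi_x$ are uniformly small for some $\psi$, then $\dist$ is small. Thus a lower bound on $\dist$ excludes modulational stability. We say that $Y$ \emph{decays rapidly} if it is global and $\|Y(t)\|_{H^1}=O(t^{-n})$ for every $n$.

\begin{theorem}[Nonlinear instability]\label{t:inst}
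Let $\alpha>0$, $f\in C^\infty(\R)$, and let $p$ be a hardening oscillation. There is $\delta>0$ such that, if $Y_0\in\X$ and $\dist\le\delta$ on the maximal interval of existence, then $Y$ decays rapidly. Moreover, $\sup_t\dist(t)>\delta$ in each of the following cases:
\begin{enumerate}
\item[(A)] $Y_0\ne0$ and $\cE(0)\le0$;
\item[(B)] $p$ is linearly stable and $Y_0=\eps Z$, where $Z\in\X\setminus\{0\}$ is arbitrary and $\eps\ne0$ is sufficiently small, depending on $Z$.
\end{enumerate}
\end{theorem}

Since $\nabla\cH(P(0))\ne0$, case (A) contains arbitrarily small data in $C_c^\infty$. Hence no nonconstant periodic traveling wave of~\eqref{e:KG} is stable, except possibly the degenerate oscillations with $\omega'(E_0)=0$.

Our main result follows the solution after it has left the neighborhood of the wave. It assumes that, for some $r\ge0$ and $C\ge1$,
\begin{equation}\label{e:convex}
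f(0)=0,\qquad C^{-1}(1+|u|)^r\le f'(u)\le C(1+|u|)^r\quad\text{for }u\in\R .
\end{equation}

\begin{theorem}[Invasion]\label{t:inv}
Let $\alpha>0$, assume~\eqref{e:convex}, and let $p$ be a hardening oscillation. For each $M>0$ there are $\eta,s>0$ with the following property. If $Y_0\in\X$ and $\|Y_0\|_\X+\|y_0''\|_{L^2}\le M$, then the solution is global and $U$ is bounded. Either $Y$ decays rapidly, or all of the following hold:
\begin{enumerate}
\item[(i)] for all $-s\le a<b\le s$,
\[
\limsup_{t\to\infty}\frac1{(b-a)t}\int_{at}^{bt}e(x,t)\,dx\le E_0-\eta;
\]
\item[(ii)] $\cE(t)\le-\eta t$ for all large $t$;
\item[(iii)] if $\omega(E)\ne\omega(E_0)$ for $0<E<E_0$, then $\displaystyle\liminf_{t\to\infty}\inf_{x\in\R}|U(x,t)|=0$.
\end{enumerate}
The second alternative occurs in cases (A) and (B).
\end{theorem}

The linear rate in (ii) is optimal, since $\cE(t)\ge-C(1+t)$ by Lemma~\ref{l:cone}. The constants $\eta$ and $s$ do not degenerate as $Y_0\to0$. This is a hair-trigger effect in the spirit of Aronson and Weinberger~\cite{AW}, but here the invaded state can be spectrally stable and there is no comparison principle.

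For $f(u)=u+u^3$, the oscillation of amplitude $A$ has period $4\int_0^{\pi/2}(1+\frac12A^2(1+\sin^2\varphi))^{-1/2}d\varphi$. So Theorem~\ref{t:inv}, including (iii), applies at every amplitude and every viscosity.

\begin{remark}
We do not prove that $u\to0$ throughout the invaded region, which the simulations in~\cite{BBGGM} suggest. We also leave open whether any nonzero perturbation decays rapidly.
\end{remark}

\subsection{Technical summary}

For a slowly modulated wave with local energy $E$ and phase $\theta$, averaging the energy identity formally gives
\[
\theta_t=\omega(E),\qquad E_t=c_1\theta_{xx}-c_2\theta_x^2,\qquad c_1,c_2>0 .
\]
We do not justify this approximation. We work with exact balance laws whose remainders are bounded by the dissipation. They yield a space-time Poincar\'e inequality for functions of $E$.

For Theorem~\ref{t:inst}, suppose that the solution stays near the wave. A virial identity shows that its total dissipation is finite. The energy $\nu$ dissipated during $[T,2T]$ creates a sound wave of mass about $-\nu$ and width $T$. This wave survives almost until time $T^2$, because later dissipation has the same sign. Decay at time $T^2$ therefore forces faster decay at time $T$, and iteration gives rapid decay. Signed functionals along characteristics are a classical tool for blow-up in wave equations~\cite{John,Ram}.

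For Theorem~\ref{t:inv}, we show that averages of a modified energy over a length $R$ are almost nonincreasing when the averaging window is slowly moved or dilated. The total error is $O(R^{-1}\log R)$, however long the motion lasts. This replaces the comparison principle: it bounds the solution, and it makes every larger energy deficit spread linearly. If there is no such deficit in a fixed range of scales, Widman's hole-filling technique~\cite{Wid} places the solution near the wave, and the previous argument applies. Bounding the energy flux by the dissipation is the basic device in Gallay and Slijep\v cevi\'c's theory of extended dissipative systems~\cite{GSl}.

\paragraph{Organization.} Section~\ref{s:not} fixes notation. Existence and linear estimates are treated in~\S\ref{s:ex} and~\S\ref{s:lin}, and the balance laws in~\S\ref{s:bal}. We study solutions near the wave in~\S\ref{s:rig} and energy deficits in~\S\ref{s:def}. The theorems are proved in~\S\ref{s:proof}.

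\section{Notation}\label{s:not}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, where $C$ depends only on $\alpha$, $f$, $\Gamma$ and fixed auxiliary choices such as cut-offs and exponents. Dependence on the bound $M$ for the data is indicated by $\lesssim_M$ or $C_M$. The norm of $L^2(\R)$ is $\|\cdot\|$. We set
\[
\omega_0=\omega(E_0),\qquad L=2\pi/\omega_0,\qquad \sigma=u_x+\alpha u_{xt},\qquad E=\cH(U).
\]
Let $\mathcal A$ be an open annulus of periodic orbits containing $\Gamma$. On $\mathcal A$ we use smooth coordinates $(\cH,\theta)$, where the angle $\theta(u,v)\in\R/2\pi\mathbb Z$ satisfies
\begin{equation}\label{e:angle}
v\theta_u-f(u)\theta_v=\omega(\cH),\qquad \theta(P(t))=\omega_0t .
\end{equation}
The nonlinear estimates concern a hardening oscillation in one of two settings.
\begin{enumerate}
\item[(T)] The function $f$ is arbitrary and $\dist(t)\le\delta\le\delta_0$ for all $t$. Here $\delta_0$ is fixed so that the closed $\delta_0$-neighborhood of $\Gamma$ lies in $\mathcal A$, and $\omega'>0$ on $\mathcal A$. We put $r=0$.
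\item[(C)] Condition~\eqref{e:convex} holds, and $\mathcal A=\R^2\setminus\{0\}$.
\end{enumerate}
Fix $0\le\rho\in C_c^\infty(-1,1)$ with integral $1$. We write $\bar w=\rho*w$ for convolution in $x$, and $\bar U=(\bar u,\bar v)$. Finally,
\[
\cD_j(x,t)=\int_{x-j}^{x+j}\big(u_{xt}^2+(1+|u|)^ru_x^2\big),\qquad \cD=\cD_2,\qquad D(t)=\|u_x\|^2+\|u_{xt}\|^2 .
\]

\section{Existence and energy estimates}\label{s:ex}

The perturbation solves $y_{tt}-y_{xx}-\alpha y_{xxt}=f(p)-f(p+y)$. The left-hand side generates an analytic semigroup on $H^{j+2}\times H^j$ for each $j\ge0$; see~\cite{Webb} and~\cite[\S3]{GdR}. By standard semilinear theory and the Moser estimates, each $Y_0\in\X$ gives a unique maximal solution, which is smooth in time with values in every $H^j$. It continues as long as $u$ stays bounded. It satisfies
\begin{equation}\label{e:energy}
e_t=(u_t\sigma)_x-\alpha u_{xt}^2 .
\end{equation}

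\begin{lemma}\label{l:cone}
In either setting let $\|Y_0\|_\X\le M$. Then the solution is global. There is $V\ge1$, independent of $M$ and $\delta$, such that $\|Y(t)\|_\X\lesssim_M\re^{Vt}$ and
\[
\int_{|x|\ge Vt-2}\re^{|x|/2}\big(|Y|^2+y_x^2\big)(x,t)\,dx+\int_t^\infty\!\!\int_{|x|\ge V\tau-2}y_{xt}^2\,dx\,d\tau\lesssim_M\re^{-t}.
\]
Moreover, $\cE'=-\alpha\|u_{xt}\|^2$ and $-C_M(1+t)\le\int_\R(E-E_0)\,dx\le\cE(t)\le C_M$.
\end{lemma}

\begin{proof}
Let $\Pi=\frac12y^2$ in (T), and $\Pi=F(p+y)-F(p)-f(p)y$ in (C). In the second case $\Pi$ is comparable to $y^2+|y|^{r+2}$, and $f(p+y)-f(p)-f'(p)y=O(\Pi)$. So in both cases $w=\frac12y_t^2+\frac12y_x^2+\Pi$ satisfies
\[
w_t=(y_t\sigma)_x-\alpha y_{xt}^2+O(w).
\]
Multiply by $\cosh(\min\{|x|,n\})$, apply the inequalities of Young and Gronwall, and let $n\to\infty$. This gives
\[
\int w(t)\cosh x\,dx+\int_0^t\!\!\int y_{xt}^2\cosh x\,dx\,d\tau\lesssim_M\re^{V_0t},
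\]
with $V_0$ independent of $M$ and $\delta$. Global existence and the first two bounds follow, with $V=2V_0+2$. The rest follows from~\eqref{e:energy} and the fact that $E$ is bounded below.
\end{proof}

\begin{lemma}\label{l:cacc}
If $|u|\le B$, then $\cD(x,t)\le C(B)\int_{t-1}^t\cD_3(x,\tau)\,d\tau$ for $t\ge1$.
\end{lemma}

\begin{proof}
The bound for $u_x$ follows by integrating $\partial_tu_x^2=2u_xu_{xt}$ against a cut-off in time. The bound for $\sigma$, and hence for $u_{xt}$, is the interior energy estimate for the heat equation $\sigma_t-\alpha\sigma_{xx}=u_{xt}-\alpha f'(u)u_x$.
\end{proof}

\section{Linear estimates}\label{s:lin}

The substitution $y=\re^{-\alpha k^2t/2}z$ turns~\eqref{e:lin} into Hill's equation
\begin{equation}\label{e:hill}
\ddot z+(\mu+f'(p))z=0,\qquad \mu=k^2-\tfrac14\alpha^2k^4 .
\end{equation}
Let $\Delta(\mu)$ be the trace of its monodromy matrix. The following expansion is the usual modulational index computation, cf.~\cite{JMMP}.

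\begin{lemma}\label{l:disc}
We have $\Delta(\mu)=2-c^2L^2\mu+O(\mu^2)$, where $c^2=\frac{\omega'(E_0)}{2\pi}\int_0^L\dot p^2\,dt$.
\end{lemma}

\begin{proof}
Embed $p$ in the family of oscillations parametrized by energy, and let $L'=-L\omega'(E_0)/\omega_0$ be the derivative of the period. At $\mu=0$ the solutions $z_1=\dot p$ and $z_2=\partial_Ep$ have Wronskian $1$, and $z_2(t+L)=z_2(t)-L'z_1(t)$. By variation of constants, the monodromy matrix in this basis is
\[
\begin{pmatrix}1&-L'\\0&1\end{pmatrix}\left(\mathrm{Id}+\mu\int_0^L\begin{pmatrix}z_1z_2&z_2^2\\-z_1^2&-z_1z_2\end{pmatrix}dt\right)+O(\mu^2).
\]
Its trace is $2+\mu L'\int_0^L\dot p^2+O(\mu^2)$.
\end{proof}

\begin{lemma}\label{l:lower}
Let $p$ be linearly stable and $Z\in\X\setminus\{0\}$. There is $n\in\mathbb N$ such that, for all small $\eps\ne0$, the solution with $Y_0=\eps Z$ exists up to $t_\eps=|\eps|^{-1/n}$ and satisfies $\|Y(t_\eps)\|\ge t_\eps^{-2n}$.
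\end{lemma}

\begin{proof}
Constants may depend on $Z$. At $k=0$ the propagator of~\eqref{e:lin} grows at most linearly in both time directions. By Gronwall's inequality, the propagator from time $t\ge1$ back to time $0$ is $O(t)$ for $|k|\le1/t$. The Fourier transform of $Z$ is analytic, so it vanishes at $k=0$ to a finite order $j\ge0$. Plancherel's theorem gives $\|S(t,0)Z\|\gtrsim t^{-j-2}$ for large $t$.

The nonlinear remainder is quadratic from $H^2$ to $L^2$. Duhamel's formula and a continuity argument therefore give, for $t\le|\eps|^{-1/4}$,
\[
\|Y(t)\|_{H^2\times L^2}\lesssim|\eps|(1+t),\qquad \|Y(t)-\eps S(t,0)Z\|\lesssim\eps^2(1+t)^4 .
\]
With $n=j+7$ we obtain $\|Y(t_\eps)\|\gtrsim|\eps|t_\eps^{-j-2}=t_\eps^{5-2n}$.
\end{proof}

\section{Balance laws}\label{s:bal}

The mollified solution is a forced oscillator:
\[
\bar u_t=\bar v,\qquad \bar v_t=-f(\bar u)+h,\qquad h=\bar\sigma_x+h_2,\qquad h_2=f(\bar u)-\overline{f(u)} .
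\]
Put $m=\cH(\bar U)-E_0$ and, where $\bar U\in\mathcal A$, put $\Theta=\theta(\bar U)$. Then
\begin{equation}\label{e:polar}
m_t=\bar vh,\qquad \Theta_t=\omega(E_0+m)+\theta_v(\bar U)h .
\end{equation}

\begin{lemma}\label{l:bal}
In either setting let $\chi\in C_c^\infty(\cH(\mathcal A))$ and $G'=\chi\omega'$. Let $g=G(E)$ or $g=G(E_0+m)$. Then each of $g_t$ and $g_x$ has the form
\[
\partial_tA_1+\partial_xA_2+A_3,\qquad A_1^2+A_2^2+|A_3|\lesssim\cD .
\]
\end{lemma}

\begin{proof}
The quantities $U-\bar U$, $\bar U_x$, $\bar\sigma$ and $\bar\sigma_x$ are $O(\sqrt{\cD_1})$. All terms below involving $h$ vanish unless $\bar U$ lies in a fixed compact set. At such a point let $o$ be the oscillation of $u$ on $[x-1,x+1]$. Applying Cauchy-Schwarz to the derivative of $\int_0^u(1+|w|)^{r/2}dw$ gives $o^2+o^{r+2}\lesssim\cD_1$. We have $|\bar u_x|\lesssim o$. Also $|h_2|\lesssim o^2$ if $o\le1$, by Taylor's theorem, and $|h_2|\lesssim o^{r+1}$ otherwise. Hence
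\[
|h_2|(1+|\bar u_x|)\lesssim\cD_1 .
\]
Let $\tilde g=G(E_0+m)$. By~\eqref{e:polar},
\[
\tilde g_t=G'\bar vh=(G'\bar v\bar\sigma)_x+O(\cD_1).
\]
Next, $(\chi\Theta_x)_t-(\chi\Theta_t)_x=\chi'(m_t\Theta_x-m_x\Theta_t)$, and~\eqref{e:angle} gives $\bar v\Theta_x-\theta_vm_x=\omega\bar u_x$. Inserting~\eqref{e:polar}, we find
\[
\tilde g_x=(\chi\Theta_x)_t-(\chi\theta_v\bar\sigma_x)_x-(\chi\theta_vh_2)_x-\chi'\omega h\bar u_x .
\]
Convolve both identities with $\rho$. The third term in the last line becomes $O(\cD)$, so $\rho*\tilde g$ has the asserted property. Since $g-\rho*\tilde g=O(\sqrt\cD)$, so does $g$.
\end{proof}

\begin{proposition}[Poincar\'e inequality]\label{p:poinc}
Let $g$ be as in Lemma~\ref{l:bal} and $1\le q<2$. Let $\Omega\subset\R\times(0,\infty)$ be a translate of $R\Omega_1$, where $\Omega_1$ is a fixed bounded connected Lipschitz domain. If $g_\Omega$ is the mean of $g$ on $\Omega$, then
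\[
\|g-g_\Omega\|_{L^q(\Omega)}\lesssim R^{2/q-1}\big(\nu+\sqrt\nu\big),\qquad \nu=\iint_\Omega\cD .
\]
\end{proposition}

\begin{proof}
By H\"older's inequality we may assume $q>1$. Let $\psi\in L^{q'}(\Omega)$ have mean zero and norm $1$. Bogovski\u\i's theorem~\cite[Theorem III.3.1]{Galdi} provides $B\in W_0^{1,q'}(\Omega,\R^2)$ with $\operatorname{div}B=\psi$ and $\|\nabla B\|_{L^{q'}}\lesssim1$. The constant is invariant under dilations. Since $q'>2$, we have $\|B\|_{L^\infty}+\|\nabla B\|_{L^2}\lesssim R^{2/q-1}$. Now estimate $\iint g\operatorname{div}B$ by Lemma~\ref{l:bal} and use duality.
\end{proof}

\section{Solutions near the wave}\label{s:rig}

\begin{proposition}\label{p:rig}
There is $\delta>0$ such that every solution in setting (T) with $\|Y_0\|_\X\le M$ satisfies $\|Y(t)\|_{H^1}\le C(M,n)t^{-n}$ for all $t\ge1$ and $n\in\mathbb N$. The number $\delta$ does not depend on $M$.
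\end{proposition}

\begin{proof}
In setting (T) the quantities $m$, $h$, $U-\bar U$, $\Theta_t-\omega_0$ and $\partial_x^j\bar U$, $j\ge1$, are $O(\delta)$. Apply Proposition~\ref{p:poinc} on $(-4VT,4VT)\times(T,2T)$, with $\chi=1/\omega'$ on the range of $E_0+m$, so that we may take $g=m$. By Lemma~\ref{l:cone}, $m$ is exponentially small for $|x|\ge2VT$, which controls the mean. Thus, for $T\ge1$ and $1\le q<2$,
\begin{equation}\label{e:mq}
\|m\|_{L^q(\R\times(T,2T))}\le CT^{2/q-1}(\nu+\sqrt\nu)+C_M\re^{-T/4},\qquad \nu=\int_T^{2T}D .
\end{equation}

\medskip\noindent\textbf{Control of $u_x$.}
The function $w=u_x$ solves $w_{tt}-\sigma_{xx}+f'(u)w=0$, with $\sigma=w+\alpha w_t$. We multiply by $\bar v^2\sigma$ and integrate in $x$. The first two terms give
\begin{align*}
\int\bar v^2\sigma w_{tt}&=\frac d{dt}\int\bar v^2\big(ww_t+\tfrac\alpha2w_t^2\big)+O\big(\|w_t\|\sqrt D\big),\\
-\int\bar v^2\sigma\sigma_{xx}&=\int\big((\bar v\sigma)_x\big)^2-\bar v_x^2\sigma^2\ge-C\delta^2D .
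\end{align*}
The periodic function $\dot p^2f'(p)$ has mean $\gamma=L^{-1}\int_0^L\ddot p^2>0$. Hence $\bar v^2f'(u)=\gamma+\partial_tB(\Theta)+O(\delta)$ for a smooth periodic $B$, and
\[
\int\bar v^2f'(u)w\sigma=\gamma\|w\|^2+\frac d{dt}\int B(\Theta)w^2+O\big(\delta D+\|w_t\|\sqrt D\big).
\]
For small $\delta$ it follows that, for every Lipschitz function $\zeta\ge0$ with bounded support and $\zeta(0)=0$,
\begin{equation}\label{e:obs}
\int_0^\infty\zeta D\,dt\lesssim\int_0^\infty\zeta\|u_{xt}\|^2dt+\int_0^\infty|\zeta'|D\,dt .
\end{equation}

\medskip\noindent\textbf{The total dissipation is finite.}
Let $\cN(T)=\int_0^TD$. The last assertion of Lemma~\ref{l:cone} gives $\cN(T)\lesssim_M(1+T)^2$. By Taylor's theorem $\bar e-E_0=m+O(\cD)$, so $\int m\,dx=\cE+O(D)$. Integration by parts gives $\int\theta_vh\,dx=O(D)$. Thus~\eqref{e:polar} yields the virial identity
\[
-\frac d{dt}\int x\Theta_x\,dx=\int(\Theta_t-\omega_0)\,dx=\omega'(E_0)\cE+O\big(D+\|m\|^2\big).
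\]
By Lemma~\ref{l:cone}, $|\int x\Theta_x\,dx|\le Ct^{3/2}\sqrt D+C_M$. Integrate the identity against $T^{-1}b(t/T)$, where $0\le b\in C_c^\infty(1,2)$ has integral $1$. We use that $\cE$ is nonincreasing, that $m^2\lesssim\delta|m|$, and~\eqref{e:mq} with $q=1$. The result is
\[
\alpha\int_0^T\|u_{xt}\|^2=\cE(0)-\cE(T)\le C_M+C\sqrt{\cN(2T)}+C(\delta+T^{-1})\cN(2T).
\]
Insert this in~\eqref{e:obs}, with $\zeta$ supported in $[0,T]$ and equal to $1$ on $[1,T/2]$. Fixing $\delta$ small, independently of $M$, we obtain $\cN(T)\le C_M+\frac1{32}\cN(4T)$ for all large $T$. Iteration and the quadratic bound give $\cN(\infty)\le2C_M$. By Lemma~\ref{l:cacc},
\[
\cQ:=m^2+\cD\lesssim_M1\qquad\text{for }t\ge1 .
\]
For the rest of the proof $t\ge1$, and all constants may depend on $M$.

\medskip\noindent\textbf{Normal form.}
Write $a\equiv b$ if $\partial_x^j(a-b)=O(\cQ)$ for every $j\ge0$. For smooth $\Psi$ we have $\overline{\Psi(U)}\equiv\Psi(\bar U)$, as one sees by subtracting from $\Psi$ its affine Taylor polynomial at $U(x,t)$. Similarly $\overline{u_t\sigma}\equiv\bar v\bar\sigma$ and $\overline{u_x^2}\equiv\overline{u_{xt}^2}\equiv0$. Let $W=(\bar e-E_0,\Theta_x)^\top$, so that $W_1\equiv m$. By~\eqref{e:energy} and~\eqref{e:polar},
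\[
W_t=\cF_x-\alpha\overline{u_{xt}^2}\begin{pmatrix}1\\0\end{pmatrix},\qquad
\cF=\begin{pmatrix}\overline{u_t\sigma}\\ \Theta_t-\omega_0\end{pmatrix}\equiv\begin{pmatrix}\bar v\bar\sigma\\ \omega'(E_0)W_1+\theta_v\bar\sigma_x\end{pmatrix}.
\]
The functions $W$ and $\Theta_t-\omega_0$ are $O(\sqrt\cQ)$, together with all their $x$-derivatives. So, modulo $\equiv$, the operator $\partial_x$ commutes with functions of $\Theta$ in expressions that are linear in $W$. Expressing $\bar\sigma=(\bar u+\alpha\bar v)_x$ in the coordinates $(m,\Theta)$, we get $\cF\equiv\cM(\Theta,\partial_x)W$. Here $\cM(\theta,\xi)$ is a real matrix polynomial in $\xi$, smooth and periodic in $\theta$, with
\[
\cM(\omega_0t,0)=\begin{pmatrix}0&\dot p(\dot p+\alpha\ddot p)/\omega_0\\ \omega'(E_0)&0\end{pmatrix}.
\]
The mean of this matrix has the simple real eigenvalues $\pm c$, with $c>0$ as in Lemma~\ref{l:disc}, and left eigenvectors $b_0=(1,\pm c/\omega'(E_0))$.

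The monodromy matrix of $\omega_0w_\theta=\xi\cM(\theta,\xi)w$ has the form $\mathrm{Id}+L\xi K(\xi)$, where $K$ is analytic and $K(0)$ is this mean. Hence, for each sign and small real $\xi$, there is a real periodic row vector $b=\sum_jb_j(\theta)\xi^j$, with $b_0$ as above, such that
\begin{equation}\label{e:floq}
\omega_0b_\theta+\xi b\cM=\lambda(\xi)b,\qquad \lambda(\xi)=\pm c\xi+O(\xi^2),
\end{equation}
where $\lambda$ is real analytic. Let $\lambda_n(\xi)=\pm c\xi+\mu_n(\xi)$ be its Taylor polynomial of degree $n$, and put
\[
z=\sum_{j=0}^n\partial_x^j\big(b_j(\Theta)W\big)=O(\sqrt\cQ).
\]
Since $b_0$ is constant, $z_t+\alpha\overline{u_{xt}^2}$ is the $x$-derivative of
\[
b_0\cF+\sum_{j=1}^n\partial_x^{j-1}\big(\Theta_tb_j'W+b_jW_t\big)\equiv\sum_{j=1}^n\omega_0b_j'\partial_x^{j-1}W+\sum_{j=0}^nb_j\cM(\Theta,\partial_x)\partial_x^jW .
\]
Comparing powers of $\xi$ in~\eqref{e:floq}, we arrive at
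\begin{equation}\label{e:nf}
z_t=\lambda_n(\partial_x)z-\alpha\overline{u_{xt}^2}+\partial_xO(\cQ)+\partial_x^{n+1}O(\sqrt\cQ).
\end{equation}

\medskip\noindent\textbf{Improving the decay.}
Write $O(T^{-a+})$ for a quantity that is $O(T^{-a'})$ for all $a'<a$. We claim that, for $a\ge0$,
\begin{equation}\label{e:boot}
\int_T^{2T}D=O(T^{-a+})\quad\Longrightarrow\quad\int_T^{2T}D=O\big(T^{-(a+1/3)+}\big).
\end{equation}
Assume the first bound. Since $m^2\lesssim|m|^q$, estimate~\eqref{e:mq} with $q$ close to $2$ gives $\int_T^{2T}\!\int\cQ=O(T^{-a+})$.

Let $T$ be large, $\beta=2-\frac1{3(1+a)}$ and $\kappa=\frac c{2(c+V)}$. Choose $0\le\psi\in C_c^\infty(c/2,\infty)$ with $\psi=1$ on $[c,2c+2V]$, and set
\[
\psi_\pm=\psi\Big(\frac{ct\pm x}T\Big),\qquad \phi=\sum_{j=0}^n\frac{(-t)^j}{j!}\mu_n(-\partial_x)^j\psi_\pm .
\]
The support of $\phi(\cdot,t)$ has length $O(T)$. For $t\le2T^\beta$ we have
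\[
\phi-\psi_\pm=O(t/T^2),\qquad \partial_x^j\phi=O(T^{-j}),\qquad \phi_t+\lambda_n(-\partial_x)\phi=O\big(T^{-n(2-\beta)}\big).
\]
Taking $n$ large in terms of $a$, we deduce from~\eqref{e:nf} that
\begin{equation}\label{e:test}
\frac d{dt}\int z\phi\le-\alpha\int\overline{u_{xt}^2}\,\psi_\pm+\frac{Ct}{T^2}\int\cQ+CT^{-a-3},\qquad \tfrac12\kappa T\le t\le2T^\beta .
\end{equation}
For $t\le\kappa T$ the support of $\phi$ lies in $|x|\ge Vt$. By Lemma~\ref{l:cone} there is $t_1\in[\frac12\kappa T,\kappa T]$ at which $\int z\phi$ is exponentially small in $T$. There is also $t_2\in[T^\beta,2T^\beta]$ at which $\int\cQ=O(T^{-\beta(1+a)+})$. At that time
\[
\Big|\int z\phi\Big|\lesssim\Big(T\int\cQ\Big)^{1/2}=O\big(T^{-(a+1/3)+}\big).
\]
Summing over dyadic intervals, we find
\[
\int_{t_1}^{t_2}\frac t{T^2}\int\cQ\,dx\,dt=O\big(T^{-(1+a)+}\big)+O\big(T^{-(2-\beta(1-a))+}\big),
\]
and $2-\beta(1-a)=2a+\frac{1-a}{3(1+a)}\ge a+\frac13$. Finally, $\psi_++\psi_-\ge1$ when $T\le t\le2T$ and $|x|\le Vt$. Integrate~\eqref{e:test} over $[t_1,t_2]$, add the two signs, and use Lemma~\ref{l:cone} for $|x|\ge Vt$. This gives $\int_T^{2T}\|u_{xt}\|^2=O(T^{-(a+1/3)+})$. Now~\eqref{e:obs}, with $\zeta$ supported in $[T/2,4T]$, proves~\eqref{e:boot}.

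The hypothesis of~\eqref{e:boot} holds for $a=0$, hence for every $a$, with constants that depend on the solution only through $M$. Lemma~\ref{l:cacc} then gives $D(t)\lesssim t^{-a}$ for every $a$. Since $\|Y(t)\|\lesssim t\sqrt{D(t)}+\re^{-t/4}$ by Lemma~\ref{l:cone}, the proof is complete.
\end{proof}

\section{Propagation of energy deficits}\label{s:def}

In this section we work in setting (C), with data as in Theorem~\ref{t:inv}. We modify the energy using the combination $u_t-\alpha u_{xx}$, which is familiar from one-dimensional viscoelasticity~\cite{Pego}:
\[
\te=\tfrac14u_t^2+\tfrac14(u_t-\alpha u_{xx})^2+\tfrac12u_x^2+F(u).
\]
A direct computation gives
\begin{equation}\label{e:mod}
\te_t=\Phi_x-d,\qquad \Phi=u_tu_x+\tfrac\alpha2E_x,\qquad d=\tfrac\alpha2\big(u_{xt}^2+u_{xx}^2+f'(u)u_x^2\big).
\end{equation}
Since $f^2\lesssim Ff'$ by~\eqref{e:convex}, we have
\begin{equation}\label{e:pt}
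E\le e\le2\te,\qquad \Phi^2+E_x^2\lesssim Ed,\qquad |\te-E|+|\te-e|\lesssim\sqrt{Ed}+d,\qquad \cD\lesssim\int_{x-2}^{x+2}d .
\end{equation}
Define
\[
\phi_{\xi,R}(x)=\frac1{2R}\re^{-|x-\xi|/R},\qquad \av w=\av w_{\xi,R}=\int w\phi_{\xi,R}\,dx,\qquad I(\xi,R,t)=\av{\te(t)}_{\xi,R}.
\]
Fix $\delta_1>0$ so that $\omega'>0$ on $[E_0-6\delta_1,E_0+6\delta_1]\subset(0,\infty)$. In Lemma~\ref{l:bal} choose $G$ nondecreasing and equal to the identity on $[E_0-5\delta_1,E_0+5\delta_1]$, and let $g=G(E)$.

Let $R_*$ be a large number, to be fixed later, and put $\Lambda=\sqrt{R_*}$. We first work on a time interval $[0,T_*]$ on which
\begin{equation}\label{e:apriori}
I(\xi,R_*,t)\le E_0+3\delta_1\qquad\text{for all }\xi\in\R .
\end{equation}
Constants are independent of $R_*$, $T_*$ and $M$ unless indicated. By~\eqref{e:apriori}, $\int_J\te\,dx\lesssim|J|+R_*$ for every interval $J$. So $I\lesssim1$ for all $R\ge R_*$. For such $R$, and $t_1\le t_2$, \eqref{e:mod}, \eqref{e:pt} and Young's inequality give
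\begin{equation}\label{e:fixed}
I(\xi,R,t_2)+\frac12\int_{t_1}^{t_2}\av d\,dt\le I(\xi,R,t_1)+C\frac{t_2-t_1}{R^2}.
\end{equation}

\begin{lemma}\label{l:osc}
Let $R\ge R_*$, and let $\cJ\subset[0,T_*]$ be an interval of length $R$ or $2R$ on which $|I(\xi,R,\cdot)-E_0|\le4\delta_1$. Then
\[
\frac1R\int_\cJ\av{|\te-I|}\,dt\lesssim\Lambda\Big(\int_\cJ\av d\,dt+\frac1R\Big).
\]
\end{lemma}

\begin{proof}
We first remove the large values of $E$. A component $J$ of $\{x:E>\Lambda\}$ satisfies $\Lambda|J|\lesssim|J|+R_*$, so $|J|\lesssim\Lambda$. We have $(E-2\Lambda)_+\le2(\sqrt E-\sqrt\Lambda)_+^2$ and $(\partial_x\sqrt E)^2\lesssim d$. Poincar\'e's inequality on each $J$, where the weight is essentially constant, gives $\av{(E-2\Lambda)_+}\lesssim R_*\av d$. Hence $\mathcal R=|\te-\min\{E,2\Lambda\}|$ satisfies
\[
\av{\mathcal R}\lesssim\sqrt{\av d}+R_*\av d\lesssim R\av d+R^{-1}.
\]
By the choice of $G$ and the hypothesis on $I$, we have $(\te-I)_\pm\le C\Lambda(g-I)_\pm+\mathcal R$. Also $\av{|\te-I|}=2\av{(\te-I)_\pm}$ for both signs. Given $\gamma\in\R$, use the sign $+$ if $\gamma\le I$ and the sign $-$ otherwise. This gives
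\begin{equation}\label{e:conv}
\av{|\te-I|}\lesssim\Lambda\av{|g-\gamma|}+R\av d+R^{-1}.
\end{equation}
Let $\Omega_j=\{|x-\xi-jR|<R\}\times\cJ$, let $g_j$ be the mean of $g$ on $\Omega_j$, and let $\nu_j=1+\iint_{\Omega_j}\cD$. Proposition~\ref{p:poinc} gives $\iint_{\Omega_j}|g-g_j|\lesssim R\nu_j$. Since consecutive rectangles overlap, $|g_{j+1}-g_j|\lesssim(\nu_j+\nu_{j+1})/R$. Therefore
\[
\int_\cJ\av{|g-g_0|}\,dt\lesssim\sum_{j\in\mathbb Z}\re^{-|j|}\sum_{|i|\le|j|}\nu_i\lesssim\sum_{i\in\mathbb Z}\re^{-|i|}\nu_i\lesssim1+R\int_\cJ\av d\,dt .
\]
Now integrate~\eqref{e:conv} with $\gamma=g_0$.
\end{proof}

The next lemma is the key estimate. The dissipation pays for a change of the averaging window.

\begin{lemma}[Monotonicity]\label{l:step}
There are constants $s_0\in(0,1)$ and $C_*$ such that the following holds with $s=s_0/\Lambda$. Let $R,R'\ge R_*$, $[t,t+R]\subset[0,T_*]$, and
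\[
|\xi'-\xi|\le sR,\qquad |R'-R|\le\frac{sR}{\log R},\qquad I(\xi,R,t)\le E_0+2\delta_1 .
\]
Then $I(\xi',R',t+R)\le\max\{I(\xi,R,t),E_0-\delta_1\}+C_*/R$.
\end{lemma}

\begin{proof}
Let $\cJ=[t,t+R]$. We write $\phi,I$ for the quantities belonging to $(\xi,R)$, and $\hat\phi,\hat I$ for those belonging to $(\xi',R')$. For $|x-\xi|\le2R\log R$ we have $|\hat\phi-\phi|\le Cs\phi\le\frac12\phi$. The remaining region contributes $O(1/R)$ to $\int(\te+1)(\phi+\hat\phi)\,dx$. It also contributes $O(1/R)$ to $\int_\cJ\av d$, since by~\eqref{e:fixed} the integral of $d$ over any square of side $R$ is $O(R)$. Both weights have integral $1$, so for $\tau\in\cJ$,
\[
\hat I(\tau)-I(\tau)=\int(\te-I)(\hat\phi-\phi)\,dx\le Cs\av{|\te-I|}(\tau)+C/R .
\]
Applying~\eqref{e:fixed} with the weight $\hat\phi$ on $[\tau,t+R]$, we obtain
\begin{equation}\label{e:switch}
\hat I(t+R)\le I(\tau)-\frac14\int_\tau^{t+R}\av d+Cs\av{|\te-I|}(\tau)+\frac CR .
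\end{equation}
If $I(\tau)\le E_0-2\delta_1$ for some $\tau\in\cJ$, the right-hand side is at most $E_0-\delta_1+C/R$ for small $s_0$, and we are done.

Otherwise $|I-E_0|\le4\delta_1$ on $\cJ$, by~\eqref{e:fixed}. Bound $I(\tau)$ in~\eqref{e:switch} by~\eqref{e:fixed} on $[t,\tau]$, average over $\tau\in\cJ$, and apply Lemma~\ref{l:osc}:
\[
\hat I(t+R)\le I(t)-\Big(\frac14-Cs_0\Big)\int_\cJ\av d+\frac CR .
\]
This proves the lemma for small $s_0$.
\end{proof}

Given $R\ge R_*$, we iterate Lemma~\ref{l:step} along the scales
\begin{equation}\label{e:chain}
R_0=R,\qquad R_{j+1}=R_j+\frac{sR_j}{\log R_j},\qquad\text{for which}\quad\sum_{j\ge0}\frac1{R_j}\lesssim\frac1s\int_R^\infty\frac{\log w}{w^2}\,dw\lesssim\frac{\log R}{sR}.
\end{equation}

\begin{proposition}[Uniform bound]\label{p:upper}
There are $R_*$ and $K$, depending on $M$, such that~\eqref{e:apriori} holds for all $t\ge0$. With $\ell(R)=KR^{-1}\log R$ we have, for all $R\ge R_*$, $\xi\in\R$ and $t\ge0$,
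\[
I(\xi,R,t)\le E_0+\ell(R),\qquad C_*\sum_jR_j^{-1}\le\ell(R)\le\tfrac12\delta_1 .
\]
Moreover, $|u|\lesssim_M1$ for $t\ge0$, and $|U|\lesssim_M1$ for $t\ge1$.
\end{proposition}

\begin{proof}
Initially $I(\xi,R,0)\le E_0+C_M/R$; here the term $\dot p(0)y_0''$ is integrated by parts. Given $t\le T_*$, put $t_0=t$ and $t_{j+1}=t_j-R_{j+1}$. Let $J$ be the last index with $t_J\ge0$. Then $t_J\le2R_J$, so $I(\xi,R_J,t_J)\le E_0+C_M/R$ by~\eqref{e:fixed}.

By~\eqref{e:chain}, we have $C_M/R+C_*\sum_jR_j^{-1}\le\ell(R)$ with $K=C_M+C\sqrt{R_*}$. Fix $R_*$ so large that $\ell(R_*)\le\delta_1/2$. Then Lemma~\ref{l:step} applies successively from $(R_{j+1},t_{j+1})$ to $(R_j,t_j)$ and gives $I(\xi,R,t)\le E_0+\ell(R)$. For $R=R_*$ this strictly improves~\eqref{e:apriori}. Since $\sup_\xi I(\xi,R_*,t)$ is continuous in $t$, \eqref{e:apriori} holds for all time.

The bound on $u$ follows from $\int_x^{x+1}\te\lesssim R_*$. By~\eqref{e:fixed} and Lemma~\ref{l:cacc} we have $\cD\lesssim_M1$ for $t\ge1$, which bounds $u_t$.
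\end{proof}

From now on $R_*$, $K$ and $s$ are fixed, and constants may depend on $M$.

\begin{proposition}[Spreading]\label{p:spread}
Suppose that $I(\xi_0,R,t_0)\le E_0-2\ell(R)$ for some $\xi_0$, $t_0$ and $R\ge R_*$. Then assertion (i) of Theorem~\ref{t:inv} holds with $\eta=\ell(R)$, and $\limsup_{t\to\infty}\cE(t)/t\le-2s\ell(R)$.
\end{proposition}

\begin{proof}
Put $t_{j+1}=t_j+R_j$. Iterating Lemma~\ref{l:step} gives
\[
I(\xi,R_j,t_j)\le E_0-\ell(R)\qquad\text{whenever }|\xi-\xi_0|\le s(t_j-t_0).
\]
By~\eqref{e:chain}, $R_j\to\infty$ and $R_j/t_j\to0$.

To pass from $\te$ to $e$, let $t\in[t_{j+1},t_{j+2}]$ and use the weight $\phi_{\xi,R_j}$. By~\eqref{e:fixed}, $\int_{t_j}^t\av d\lesssim1$. So there is $\tau\in[t_j,t_{j+1}]$ with $\av d(\tau)\lesssim1/R_j$. By~\eqref{e:pt} and~\eqref{e:fixed}, $\av e(\tau)\le I(\xi,R_j,t_j)+CR_j^{-1/2}$. By~\eqref{e:energy}, $\partial_t\av e\le CR_j^{-1}\sqrt{\av d}$. Hence
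\[
\av{e(t)}_{\xi,R_j}\le I(\xi,R_j,t_j)+CR_j^{-1/2}.
\]
As $t\to\infty$, the right-hand side is at most $E_0-\ell(R)+o(1)$ for $|\xi|\le(s-o(1))t$. By Proposition~\ref{p:upper} it is at most $E_0+o(1)$ for all $\xi$. Since
\[
\int_{at}^{bt}\av e_{\xi,R_j}\,d\xi=\int_{at}^{bt}e\,dx+O(R_j),
\]
the first claim follows. For the second, take $b=-a=V$ and use Lemma~\ref{l:cone}.
\end{proof}

\begin{proposition}[Absence of deficits]\label{p:reg}
Given $\delta>0$, there are $R^*\ge R_*$ and $t^*$, depending on $M$ and $\delta$, with the following property. If $I(\xi,R,t)\ge E_0-2\ell(R)$ for all $\xi\in\R$, $t\ge0$ and $R\in[R_*,R^*]$, then $\dist(t)\le\delta$ for $t\ge t^*$.
\end{proposition}

\begin{proof}
Constants in this proof do not depend on $R^*$. Fix $(\xi,t)$ with $t\ge R^*+1$. Let $Q_R$ be the open square of side $2R$ centered there, and put $n(R)=\iint_{Q_R}d$. For $R_*\le R\le R^*$ we have $|I-E_0|\le2\ell(R)\le\delta_1$. So~\eqref{e:fixed}, Lemma~\ref{l:osc} and~\eqref{e:pt} give
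\begin{equation}\label{e:log}
n(R)\lesssim\log R,\qquad \frac1{|Q_R|}\iint_{Q_R}|E-E_0|\lesssim\frac{\log R}R .
\end{equation}

Let $R$ be large with $4R\le R^*$. Put $\Omega=Q_{3R}\setminus\overline{Q_{2R}}$ and $\nu=n(4R)-n(R)$, so that $\iint_\Omega\cD\lesssim\nu$. By~\eqref{e:log}, $|g_\Omega-E_0|\le\delta_1$. Since $E$ is bounded, this implies $|E-g_\Omega|\lesssim|g-g_\Omega|$. Test~\eqref{e:mod} with a cut-off $\zeta\ge0$ that equals $1$ on $Q_{2R}$ and is supported in $Q_{3R}$. By~\eqref{e:pt} and Proposition~\ref{p:poinc},
\[
n(R)\le\iint_\Omega\big((\te-g_\Omega)\zeta_t-\Phi\zeta_x\big)\lesssim\frac1R\iint_\Omega\big(|g-g_\Omega|+\sqrt d+d\big)\lesssim\nu+\sqrt\nu .
\]
Thus there is $c_1>0$ such that $n(R)\ge\kappa$, with $0<\kappa<1$, implies $n(4R)\ge(1+c_1\kappa)n(R)$.

Fix a large $R_\circ$ and then a small $\kappa$. If $n(R_\circ)\ge\kappa$ and $4^jR_\circ\le R^*$, then~\eqref{e:log} gives $\kappa(1+c_1\kappa)^j\le C\log(4^jR_\circ)$. Choose $j$ for which this inequality fails, and set $R^*=4^jR_\circ$. Then $n(R_\circ)<\kappa$ for every center with $t\ge R^*+1$.

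Lemma~\ref{l:cacc} now gives $\cD\lesssim\kappa$ for $t\ge R^*+1$. So the oscillation of $U$ on intervals of length $2$ is $O(\sqrt\kappa)$. The same bound holds for $E-E_0-m$, for $m_x$ and, by~\eqref{e:polar}, for $m_t$. With~\eqref{e:log} we obtain
\[
|m|\lesssim R_\circ^{-1}\log R_\circ+R_\circ\sqrt\kappa\qquad\text{for }t\ge t^*:=2R^*+1 .
\]
Since $\Gamma=\{\cH=E_0\}$, this gives $\dist\le\delta$ when $R_\circ$ is large enough and $\kappa$ is small enough.
\end{proof}

\section{Proof of main results}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:spec}]
(i) The profile solves $(\varpi^2-k^2)q''+\alpha k^2\varpi q'''+f(q)=0$. Multiplying by $q'$ and integrating over a period gives $k^2\varpi\int(q'')^2=0$. Hence $k=0$ or $\varpi=0$.

For a stationary wave $q(x)$, consider $\lambda^2-(1+\alpha\lambda)\partial_x^2+f'(q)$ on functions with the period of $q$. At $\lambda=0$ its kernel contains the sign-changing function $q'$, so its lowest eigenvalue is negative. For large $\lambda$ that eigenvalue is positive. It therefore vanishes at some $\lambda>0$, which is spectral instability.

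If $\omega'(E_0)<0$, then $c^2<0$ in Lemma~\ref{l:disc}, and~\eqref{e:lin} has the Floquet exponent $|ck|+O(k^2)>0$ for small $k\ne0$.

(ii) The frequency is smooth up to zero energy. The classical formula for the anharmonic oscillator~\cite[\S28]{LL} gives $\omega'(0)=-\frac1{24}(3N'''(0)+5N''(0)^2)>0$. So small oscillations are hardening, and Lemma~\ref{l:disc} gives the expansion of $\lambda_\pm$.

As $p\to0$, $\Delta(\mu)$ converges uniformly on $[0,1]$ to $2\cos(2\pi\sqrt{1+\mu})$, which exceeds $-2$ there. The discriminant of Hill's equation has no critical point at which $|\Delta|<2$~\cite[Chapter 2]{MW}. Since $\Delta(0)=2$ and $\Delta'(0)<0$, we get $|\Delta|<2$ on $(0,1]$. If $k^2\le\kappa_0:=\min\{1,2/\alpha^2\}$, then $\mu\in[0,1]$ in~\eqref{e:hill}. The monodromy matrices are then bounded, with determinant $1$ and trace in $[-2,2]$, so their powers grow at most linearly, uniformly in $k$. Hence the propagator of~\eqref{e:lin} is $O\big((1+t-\tau)\re^{-\alpha k^2(t-\tau)/2}\big)$.

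For $k^2\ge\kappa_0$, the form $\mathcal L=\frac14|\dot y|^2+\frac14|\dot y+\alpha k^2y|^2+\frac12(1+k^2)|y|^2$ is comparable to $|\dot y|^2+(1+k^4)|y|^2$. Along~\eqref{e:lin},
\[
\dot{\mathcal L}=-\tfrac\alpha2k^2\big(|\dot y|^2+(1+k^2)|y|^2\big)+O\big(\|f'(p)-1\|_{L^\infty}\big)\mathcal L .
\]
For small $p$ this gives exponential decay, uniformly in $k^2\ge\kappa_0$. The two bounds prove the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inst}]
The first assertion follows from Lemma~\ref{l:cone} and Proposition~\ref{p:rig}.

If $Y$ decays rapidly, then $\cE(t)\to0$ by Lemma~\ref{l:cone}, so $\cE(0)=\alpha\int_0^\infty\|u_{xt}\|^2dt$. If also $\cE(0)\le0$, then $u_x$ is independent of time. It tends to zero, so $Y\equiv0$. This settles case (A).

In case (B), suppose that $\dist\le\delta$ for all time, and let $n$ be as in Lemma~\ref{l:lower}. Proposition~\ref{p:rig} with $M=1$ gives $\|Y(t_\eps)\|\le Ct_\eps^{-2n-1}$, with $C$ independent of $\eps$. For small $\eps$ this contradicts Lemma~\ref{l:lower}.
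\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inv}]
Global existence and boundedness follow from Lemma~\ref{l:cone} and Proposition~\ref{p:upper}.

\medskip\noindent\textbf{The dichotomy.}
Take $\delta$ from Proposition~\ref{p:rig} and $R^*,t^*$ from Proposition~\ref{p:reg}, and put $\eta=s\ell(R^*)$. If the hypothesis of Proposition~\ref{p:reg} fails, then Proposition~\ref{p:spread} gives (i) and (ii).

Otherwise $\dist\le\delta$ on $[t^*,\infty)$, and $\|Y(t^*)\|_\X\le C_M$ by Lemma~\ref{l:cone}. Proposition~\ref{p:rig}, applied from time $t^*$, gives $\|Y(t)\|_{H^1}\le C(M,n)t^{-n}$ for $t\ge t^*+1$ and all $n$. This bound is uniform in the data, so it is excluded in cases (A) and (B) exactly as in the preceding proof.

\medskip\noindent\textbf{Proof of (iii).}
Assume (i) and the hypothesis on $\omega$, and suppose that $|U|$ is bounded away from zero for large $t$. Then $U$ eventually stays in a compact subset of $\mathcal A$. The phase $\vartheta=\theta(U)$ is defined, and with $g=\omega(E)$ it satisfies
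\[
\vartheta_t=g+(\theta_v(U)\sigma)_x+O(d),\qquad |\vartheta_x|+|\theta_v(U)\sigma|\lesssim\sqrt d .
\]
By~\eqref{e:fixed}, the integral of $d$ over a square of side $O(T)$ is $O(T)$. Let $g^T(x,t)=g(Tx,Tt)$ and $\psi\in C_c^\infty(\R\times(0,\infty))$. Testing the phase equation with $\partial_x[\psi(x/T,t/T)]$ gives $\iint g^T\psi_x=O(T^{-1/2})$. By Lemma~\ref{l:cone}, $g^T\to\omega_0$ in the region $|x|>Vt$. Therefore $g^T\rightharpoonup\omega_0$ on $\R\times(0,\infty)$.

Proposition~\ref{p:poinc} applies to $g$, with $\chi=1$ on the range of $E$. Use it on a grid of squares of side $\kappa T$ and sum. On any compact set, $g^T$ then differs from its means on squares of side $\kappa$ by $O(\kappa+(\kappa T)^{-1})$ in $L^1$. These means tend to $\omega_0$. Letting $T\to\infty$ and then $\kappa\to0$, we get $g^T\to\omega_0$ in $L^1_{\mathrm{loc}}$.

Since $\omega\ne\omega_0$ on $(0,E_0)$, it follows that $(E_0-E(Tx,Tt))_+\to0$ in $L^1_{\mathrm{loc}}$. As $E\le e$, this contradicts (i).
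\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AW} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30, 1978.
\bibitem{BBGGM} C.~L. Baldwin, P.~Bienias, A.~V. Gorshkov, M.~J. Gullans, and M.~Maghrebi. Singularities in nearly-uniform 1D condensates due to quantum diffusion. arXiv:2103.06293.
\bibitem{DI} M.~D'Abbicco and R.~Ikehata. Asymptotic profile of solutions for strongly damped Klein-Gordon equations. \emph{Math. Methods Appl. Sci.} 42, 2019.
\bibitem{DPS} F.~Dell'Oro, L.~Paunonen, and D.~Seifert. Optimal energy decay rates for Klein-Gordon equations with Kelvin-Voigt damping. arXiv:2603.26274.
\bibitem{Galdi} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}. Second edition, Springer, 2011.
\bibitem{GS} T.~Gallay and A.~Scheel. Diffusive stability of oscillations in reaction-diffusion systems. \emph{Trans. Amer. Math. Soc.} 363, 2011.
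\bibitem{GSl} T.~Gallay and S.~Slijep\v cevi\'c. Distribution of energy and convergence to equilibria in extended dissipative systems. \emph{J. Dynam. Differential Equations} 27, 2015.
\bibitem{GdR} L.~Gar\'enaux and B.~de Rijk. Long-time behavior of small solutions in the viscoelastic Klein-Gordon equation. arXiv:2402.02220.
\bibitem{GLM} T.~Ghoul, J.~Liu, and N.~Masmoudi. Blow-up of the one-dimensional wave equation with quadratic spatial derivative nonlinearity. arXiv:2501.07887.
\bibitem{John} F.~John. Blow-up for quasi-linear wave equations in three space dimensions. \emph{Comm. Pure Appl. Math.} 34, 1981.
\bibitem{JNRZ} M.~A. Johnson, P.~Noble, L.~M. Rodrigues, and K.~Zumbrun. Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations. \emph{Invent. Math.} 197, 2014.
\bibitem{JMMP} C.~K. R.~T. Jones, R.~Marangell, P.~D. Miller, and R.~G. Plaza. Spectral and modulational stability of periodic wavetrains for the nonlinear Klein-Gordon equation. \emph{J. Differential Equations} 257, 2014.
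\bibitem{LL} L.~D. Landau and E.~M. Lifshitz. \emph{Mechanics}. Third edition, Pergamon, 1976.
\bibitem{MW} W.~Magnus and S.~Winkler. \emph{Hill's Equation}. Interscience, 1966.
\bibitem{Pego} R.~L. Pego. Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability. \emph{Arch. Rational Mech. Anal.} 97, 1987.
\bibitem{Ram} M.~A. Rammaha. A note on a nonlinear wave equation in two and three space dimensions. \emph{Comm. Partial Differential Equations} 22, 1997.
\bibitem{STT} T.~Sasaki, S.~Takamatsu, and H.~Takamura. The lifespan of classical solutions of one dimensional wave equations with semilinear terms of the spatial derivative. arXiv:2306.07070.
\bibitem{Sch} G.~Schneider. Diffusive stability of spatial periodic solutions of the Swift-Hohenberg equation. \emph{Comm. Math. Phys.} 178, 1996.
\bibitem{Webb} G.~F. Webb. Existence and asymptotic behavior for a strongly damped nonlinear wave equation. \emph{Canad. J. Math.} 32, 1980.
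\bibitem{Wid} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5, 1971.
\end{thebibliography}

\end{document}
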